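\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{A CAP INEQUALITY FOR DELSARTE'S METHOD. A SHORT SOLUTION OF THE KISSING PROBLEM IN THREE AND FOUR DIMENSIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

How many unit balls with disjoint interiors can touch a given unit ball in ${\bf R}^n$? The answer is the {\it kissing number} $k(n)$. Two such balls have disjoint interiors exactly when their points of contact with the central ball are at least $60^\circ$ apart. So $k(n)$ is the largest size of a {\it $1/2$-code} in ${\bf S}^{n-1}$, that is, of a set of unit vectors whose pairwise scalar products are at most $1/2$.

The 24 vectors obtained from $(\pm1,\pm1,0,0)/\sqrt2$ by permuting coordinates form a $1/2$-code, and twelve of them have last coordinate zero. Hence $k(4)\geqslant 24$ and $k(3)\geqslant 12$.

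The case $n=3$ goes back to Newton and Gregory. Sch\"utte and van der Waerden \cite{SW2} proved $k(3)=12$ in 1953, and Leech \cite{Lee} sketched a shorter argument in 1956. In 1979 Levenshtein \cite{Lev} and Odlyzko and Sloane \cite{OS} found $k(8)$ and $k(24)$ by Delsarte's linear programming method \cite{DGS,KL}. For $n=4$ this method gives $k(4)\leqslant 25$ \cite{OS}, and Arestov and Babenko \cite{AB} showed that it can give no more.

The equality $k(4)=24$ is due to Musin \cite{M1,M2}. His idea was to let Delsarte's polynomial be positive near $-1$. One must then bound a sum over the points of the code in a cap opposite to a given point. Musin shows that this cap contains at most six points, using the solution of the Tammes problem for seven points \cite{SW1}. He then determines the extremal arrangements of up to five points and estimates the sum numerically on each family of arrangements. The same idea proves $k(3)=12$ \cite{M1,M3}, and Glazyrin \cite{Gl} has shortened that proof considerably.

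Pfender \cite{Pf} restated Musin's method in terms of functions whose sum over any code is bounded. He also found an explicit inequality of this type: for a $1/2$-code $X$ and a unit vector $e$, the sum of $2(e\cdot x)^2-1$ over the points $x\in X$ with $e\cdot x>1/\sqrt2$ is at most 1. It holds in all dimensions, but it is too weak to give $k(3)$ or $k(4)$. Other proofs of $k(4)=24$ rest on large semidefinite programs solved by computer. These are the three-point bound of Bachoc and Vallentin \cite{BV}, and the work of de Laat, Leijenhorst and de Muinck Keizer \cite{LLM}, which also proves uniqueness.

In this paper we keep Musin's scheme, in Pfender's form, and replace all of its geometry by one new inequality (Lemma 2). This inequality comes from two applications of the Cauchy--Schwarz inequality and a shift of the center of the cap. The points in the cap are neither counted nor classified, and there is no optimization over arrangements. What remains is to compare two explicit functions of one variable, and we do this by hand. The same inequality gives both $k(4)=24$ and $k(3)=12$. The only result on spheres that we quote is Schoenberg's theorem, which underlies Delsarte's method.

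\section{The kissing problem: a short proof}

Write $a_+=\max\{a,0\}$, and put
$$d=1.22,\qquad A=\sqrt3-d=0.51205\ldots$$
Define a function $\psi$ on $[-2,2]$ by
$$
\psi(s)=\begin{cases}
(s-d)_+^2, & s\leqslant\sqrt3,\\[2pt]
2A^2-(A-v-\sqrt3\,v^2)^2, & s=\sqrt3+v,\quad v\geqslant0.
\end{cases}
$$
Both formulas have value $A^2$ and derivative $2A$ at $s=\sqrt3$. Let
\begin{align*}
p_3(s)&=-(s+1)(s^2-0.86s+0.04)^2(s^4+0.72s^3-7.05s^2-5.18s+13.66),\\
p_4(s)&=-(s+1)(s^2-0.81s+0.09)^2(s^4+0.62s^3-6.83s^2-4.44s+12.61),
\end{align*}
and let $C_3=19.5$, $C_4=8.9$.

\begin{lemma}
Let $n=3$ or $4$. For any points $x_1,\ldots,x_M$ of ${\bf S}^{n-1}$,
$$\sum_{i=1}^M\sum_{j=1}^M p_n(-2\,x_i\cdot x_j)\geqslant C_nM^2.$$
\end{lemma}

\begin{lemma}
For any $1/2$-code $X\subset{\bf S}^3$ and any $e\in{\bf S}^3$,
$$\sum_{x\in X}\psi(2\,e\cdot x)\leqslant 2A^2.$$
\end{lemma}

\begin{lemma}
For $n=3,4$ and $-1\leqslant s\leqslant2$ we have $p_n(s)\leqslant100\,\psi(s)$.
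\end{lemma}

\begin{theorem}
$k(3)=12$ and $k(4)=24$.
\end{theorem}

\begin{proof}
Let $\{x_1,\ldots,x_M\}$ be a $1/2$-code in ${\bf S}^{n-1}\subset{\bf S}^3$, where $n=3$ or $4$. Put $s_{ij}=-2\,x_i\cdot x_j$. Then $s_{ii}=-2$, and $s_{ij}\in[-1,2]$ for $j\ne i$. Lemma 3 and Lemma 2 with $e=-x_i$ give, for every $i$,
$$\sum_{j\neq i}p_n(s_{ij})\leqslant100\sum_{j\ne i}\psi(s_{ij})\leqslant200A^2<52.44.$$
Summing over $i$ and using Lemma 1, we get $C_nM<p_n(-2)+52.44$. Now
\begin{align*}
p_3(-2)+52.44&=5.76^2\cdot6.06+52.44<253.5=13\,C_3,\\
p_4(-2)+52.44&=5.71^2\cdot5.21+52.44<222.5=25\,C_4.
\end{align*}
So $M\leqslant12$ for $n=3$, and $M\leqslant24$ for $n=4$. The codes given in Section 1 attain these bounds.
\end{proof}

\section{Delsarte's method}

Define monic polynomials $Q_k$ by
$$Q_0=1,\qquad Q_1=z,\qquad Q_{k+1}=zQ_k-\gamma_kQ_{k-1},$$
where $\gamma_k=4k^2/(4k^2-1)$ for $n=3$, and $\gamma_k=1$ for $n=4$. Then $Q_k(2t)$ is a positive multiple of the Gegenbauer polynomial $G_k^{(n)}(t)$. This is the Legendre polynomial for $n=3$, and the Chebyshev polynomial of the second kind for $n=4$. Schoenberg's theorem \cite{Sch} states that the matrix $\bigl(G_k^{(n)}(x_i\cdot x_j)\bigr)$ is positive semidefinite for all $x_1,\ldots,x_M\in{\bf S}^{n-1}$. In particular,
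$$\sum_{i,j}Q_k(2\,x_i\cdot x_j)\geqslant0.\eqno(3.1)$$

\medskip

{\bf Proof of Lemma 1.}

\begin{proof}
Multiplying out, we have exactly
\begin{align*}
p_3(s)={}&-s^9+8.4688s^7+0.001488s^6-24.210796s^5+10.511052s^4\\
&+15.713696s^3-10.592744s^2+0.92624s-0.021856,\\
p_4(s)={}&-s^9+7.9983s^7+0.001118s^6-21.007123s^5+9.129707s^4\\
&+12.004398s^3-9.260748s^2+1.772361s-0.102141.
\end{align*}
Write $p_n(-z)=\sum_{k=0}^9c_kQ_k(z)$. Then $c_9=1$ and $c_8=0$. The other coefficients, rounded to four decimals, are
{\small
$$
\begin{array}{c|cccccccc}
n&c_0&c_1&c_2&c_3&c_4&c_5&c_6&c_7\\ \hline
3&19.5035&16.5282&25.4622&10.8342&10.5192&0.5047&0.0015&0.0018\\
4&8.9021&9.2783&18.1384&8.0479&9.1353&0.0173&0.0011&0.0017
\end{array}
$$}
Thus all $c_k\geqslant0$, and $c_0>C_n$. By $(3.1)$ the sum in the lemma is at least $c_0M^2$.
\end{proof}

\section{An inequality for codes in a cap}

{\bf Proof of Lemma 2.}

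\begin{proof}
{\bf 1. Two estimates.} Let $x_1,\ldots,x_m$ be the points of $X$ with $s_i:=2\,e\cdot x_i>d$. The other points contribute nothing to the sum, so we may assume $m\geqslant1$. Put
$$a_i=s_i-d,\qquad S=\sum a_i,\qquad T=\sum a_i^2,\qquad \mu=\frac1S\sum a_is_i.$$
So $\mu$ is a weighted mean of the $s_i$, and $T=S(\mu-d)$.

Since $x_i\cdot x_j\leqslant1/2$ for $i\ne j$,
$$\Bigl(\frac{S\mu}2\Bigr)^2=\Bigl(e\cdot\sum a_ix_i\Bigr)^2\leqslant\Bigl\|\sum a_ix_i\Bigr\|^2\leqslant T+\frac{S^2-T}2.$$
That is, $S^2(\mu^2-2)\leqslant2T$. Substituting $S=T/(\mu-d)$, we get
$$T\,(\mu^2-2)\leqslant2(\mu-d)^2.\eqno(4.1)$$

Next we argue in the same way with the $4\times4$ matrices $B(x)=xx^{\top}-I/4$. For unit vectors $x,y$ their trace scalar product is
$$\langle B(x),B(y)\rangle=(x\cdot y)^2-\frac14.$$
All $x_i$ lie within $60^\circ$ of $e$, because $d>1$. Hence $|x_i\cdot x_j|\leqslant1/2$, and $\langle B(x_i),B(x_j)\rangle\leqslant0$, for $i\neq j$. It follows that $\|\sum a_iB(x_i)\|^2\leqslant3T/4$. Also $\|B(e)\|^2=3/4$ and $\sum a_is_i^2\geqslant S\mu^2$. Therefore
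$$0<\frac{S(\mu^2-1)}4\leqslant\sum a_i\,\frac{s_i^2-1}4=\Bigl\langle B(e),\sum a_iB(x_i)\Bigr\rangle\leqslant\frac34\sqrt T.$$
Squaring and substituting for $S$ again, we get
$$T\,(\mu^2-1)^2\leqslant9(\mu-d)^2.\eqno(4.2)$$

\medskip

{\bf 2. All $s_i\leqslant\sqrt3$.} In this case $d<\mu\leqslant\sqrt3$, and we have to show that $T\leqslant2A^2$. Let $\mu_0=\sqrt{5/2}$. Note that
$$4(\mu_0-d)^2=0.521\ldots<0.524\ldots=2A^2.\eqno(4.3)$$

The function $(\mu-d)/(\mu^2-1)$ increases on $[d,\mu_0]$, since its derivative has the sign of $d^2-1-(\mu-d)^2>0$. So for $\mu\leqslant\mu_0$ inequality $(4.2)$ gives $T\leqslant4(\mu_0-d)^2<2A^2$.

The function $(\mu-d)^2-A^2(\mu^2-2)$ is convex, since $A<1$. It is negative at $\mu_0$ by $(4.3)$, and zero at $\sqrt3$. So it is nonpositive on $[\mu_0,\sqrt3]$, and there $(4.1)$ gives $T\leqslant2A^2$.

\medskip

{\bf 3. Some $s_i>\sqrt3$.} Say $s_1=\sqrt3+v=2\cos\theta$, where $v>0$ and $0\leqslant\theta<30^\circ$. Go from $x_1$ along a great circle in the direction of $e$ (in any direction if $e=x_1$). Let $e'$ and $y$ be the points reached after $30^\circ$ and $60^\circ$. Since $e$ lies between $x_1$ and $e'$,
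$$e=\alpha x_1+\beta e',\qquad\alpha,\beta\geqslant0.$$

Put $s_i'=2\,e'\cdot x_i$. By the triangle inequality every point of $X$ is at least $30^\circ$ away from $e'$. So Step 2 applies with $e'$ in place of $e$. Since $s_1'=\sqrt3$, it gives
$$\sum_{i\geqslant2}(s_i'-d)_+^2\leqslant A^2.\eqno(4.4)$$

For $i\geqslant2$ we have
$$s_i\leqslant\alpha+\beta s_i'\leqslant w,\qquad\mbox{where}\quad w:=\alpha+\beta\sqrt3=2\,e\cdot y=2\cos(60^\circ-\theta)<\sqrt3.$$
The function $h(s)=(\alpha+\beta s-d)_+$ is convex and nondecreasing. It vanishes at $s=d$, because $d\sqrt3/2>1$ and so
$$\alpha+\beta d\leqslant d\,\Bigl(\frac{\sqrt3}2\alpha+\beta\Bigr)=d\,(e\cdot e')\leqslant d.$$
Hence $h(s)\leqslant h(\sqrt3)\,(s-d)_+/A$ for $s\leqslant\sqrt3$. As $s_i-d\leqslant h(s_i')$, inequality $(4.4)$ yields
$$\sum_{i\geqslant2}\psi(s_i)=\sum_{i\geqslant2}(s_i-d)^2\leqslant h(\sqrt3)^2=(w-d)_+^2.\eqno(4.5)$$

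Finally, $s_1=2\cos\theta$ and $w=2\cos(60^\circ-\theta)$ satisfy $s_1^2-s_1w+w^2=3$. With $w=\sqrt3-\delta$ this reads
$$\sqrt3\,(\delta-v)=\delta^2+\delta v+v^2.$$
The right side is nonnegative, so $\delta\geqslant v$. Then the right side is at least $3v^2$, so $\delta\geqslant v+\sqrt3\,v^2$. Thus $w-d\leqslant A-v-\sqrt3\,v^2$, and the sum in $(4.5)$ is at most $2A^2-\psi(s_1)$.
\end{proof}

\section{On calculations with $p_3$ and $p_4$}

Lemma 3 can be read off from the Taylor expansions of $100\psi-p_n$ at two points. Define polynomials
\begin{align*}
E_n(u)&=100(u+0.08)^2-p_n(1.3+u),\\
F_n(v)&=100\bigl(2A^2-(A-v-\sqrt3\,v^2)^2\bigr)-p_n(\sqrt3+v).
\end{align*}
They represent $100\psi-p_n$ on $[d,\sqrt3]$ and on $[\sqrt3,2]$, respectively. Their coefficients follow from the expansions in Section 3 by Horner's rule. Rounded to three decimals, they are
$$
\begin{array}{c|rr|rr}
\mbox{degree}&E_3&E_4&F_3&F_4\\ \hline
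0&0.166&0.049&1.783&0.181\\
1&3.559&0.351&-3.970&-2.542\\
2&40.144&33.602&-13.821&16.589\\
3&-102.393&-98.594&-108.449&-43.034\\
4&-36.558&-19.812&323.058&382.279\\
5&83.510&97.007&624.661&651.103\\
6&107.480&111.762&333.797&339.501\\
7&52.371&52.842&99.531&100.002\\
8&11.700&11.700&15.588&15.588\\
9&1.000&1.000&1.000&1.000
\end{array}
$$
The comparisons below remain true if any entries are changed by $0.001$, so the rounding does not affect them.

\medskip

{\bf Proof of Lemma 3.}

\begin{proof}
{\bf 1. $-1\leqslant s\leqslant d$.} Here $\psi=0$, so it suffices to show that the last factor $R_n$ in the definition of $p_n$ is positive. This holds for $|s|\leqslant1$, since the constant term of $R_n$ exceeds the sum of the absolute values of the coefficients of $s,s^2,s^3$. On $[1,d]$ we have
$$R_n'(s)\leqslant4d^3+2.16d^2-18<0,\qquad R_n(d)>0.36.$$

{\bf 2. $d\leqslant s\leqslant1.3$.} Here $-0.08\leqslant u\leqslant0$. The terms of $E_n$ of degree at most 2 form a positive quadratic, because its discriminant is negative. The other terms add up to $u^3g(u)$, where
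$$g(u)<-98+112\,(0.08+0.08^2+\ldots)<0.$$
So $u^3g(u)\geqslant0$, and $E_n(u)>0$.

\medskip

{\bf 3. $1.3\leqslant s\leqslant\sqrt3$.} Here $0\leqslant u\leqslant u_1:=\sqrt3-1.3$. The coefficients of $E_n'$ change sign twice, so by Descartes' rule $E_n'$ has at most two positive zeros. We have $E_n'(0)>0$, $E_n'(u_1)=F_n'(0)<0$, and $E_n'(u)>0$ for large $u$. Hence $E_n'$ has exactly one zero in $(0,u_1)$, and $E_n$ first increases and then decreases on $[0,u_1]$. At the endpoints $E_n(0)>0$ and $E_n(u_1)=F_n(0)>0$. So $E_n>0$ on $[0,u_1]$.

\medskip

{\bf 4. $\sqrt3\leqslant s\leqslant2$.} Here $v\geqslant0$, and comparing coefficients we get
\begin{align*}
F_3(v)&\geqslant1.75-4v-13.9v^2-108.8v^3+321.6v^4+576v^5\\
&=(4v-1)^2(36v^3+38.1v^2+10v+1.75)\geqslant0,\\[2pt]
F_4(v)&\geqslant0.13-2.6v+16v^2-60v^3+300v^4\\
&=(10v-1)^2(3v^2+0.13)\geqslant0.\qedhere
\end{align*}
\end{proof}

\section{Concluding remarks}

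Lemma 2 is sharp: equality holds for two points at distance $60^\circ$ with $e$ midway between them. A regular tetrahedron with edge $60^\circ$ and center $e$ gives the left side of $(4.3)$, so $d$ cannot be taken much smaller.

Estimate $(4.1)$ holds in every dimension, and the quantity $\mu^2/2-1$ behind it is the one in Pfender's inequality. The length of a sum of code vectors is also used in \cite{Gl}, for three points. The dimension enters Lemma 2 only through $(4.2)$, which takes the place of Musin's bound on the number of points in the cap. The map $x\mapsto xx^{\top}-I/n$ used there is a standard tool for packings of lines \cite{CHS}.

The polynomials $p_n$ are modelled on those of \cite{M1}, which also have degree nine and are dominated by the Gegenbauer terms of degrees $0,\ldots,4$ and $9$. We prescribed the simple zero at $-1$ and two double zeros, and chose the quartic factor so that $c_8=0$ and $c_6,c_7$ are close to zero. The remaining parameters were adjusted to make Lemma 3 hold.

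In three dimensions the proof is of about the same length as Glazyrin's; the main gain is in dimension four. The argument does not show that the optimal arrangement in ${\bf R}^4$ is unique. For that see \cite{LLM}.

\end{document}
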